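\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\p}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\T}{\widehat T}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\map}{\dasharrow}

\begin{document}
\title[Quadratic entry loci]{Quadratic entry loci: singular varieties and manifolds of type two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
This paper carries Russo's Divisibility Theorem beyond its two hypotheses, namely smoothness and secant defect at least three.

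An irreducible non-degenerate variety $X\subset\p^N$ of dimension $n$, with secant variety $SX$, has secant defect $\delta=2n+1-\dim(SX)$. It is an $LQEL$-variety of type $\delta$ if two general points lie on a $\delta$-dimensional quadric contained in $X$. Russo \cite[Theorem 2.8]{Ru} proved that $2^{[(\delta-1)/2]}$ divides $n-\delta$ when such an $X$ is smooth and $\delta\geq3$, and he used this to study the range $\delta\geq n/2$. Fu \cite{Fu} deduced upper bounds for $\delta$. Nash found two other proofs of the divisibility, one by $K$-theory \cite{Na1} and one \cite{Na2} by the Clifford modules of Landsberg \cite{La}. Ionescu and Russo \cite{IR1,IR2} reduced the classification in the smooth case to Fano manifolds whose Picard group is generated by the hyperplane class. They conjectured that these are linear sections of rational homogeneous manifolds.

We first show, in Theorem \ref{div}, that the divisibility holds whatever the singularities of $X$ may be, provided the general quadric is smooth. This quadric may meet the singular locus. Conversely, every pair $(n,\delta)$ allowed by the congruence occurs, see Example \ref{ex}. In this generality the statement is therefore optimal.

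The main result, Theorem \ref{main}, concerns manifolds of type $\delta=2$, for which the Divisibility Theorem is empty. We prove that for $n\geq1000$ either $4$ divides $n-\delta$, or $X$ is, up to isomorphic projection, a Segre variety $\p^a\times\p^b$ or a codimension two linear section of a Grassmannian of lines. These are also the only examples for all $n\geq 1000$ if the planes through a general point form an irreducible family. So the conjecture of Ionescu and Russo holds for $\delta=2$ in every large dimension divisible by $4$, and in the other large dimensions under this irreducibility. We have not been able to remove the last condition when $n\equiv2\pmod 4$. Type $\delta=1$ is not treated, and the constant $1000$ has not been optimized.

For $\delta=2$ the lines through a general point $x$ form a manifold $Y_x$ with one apparent double point, in the sense of \cite{CMR}, so the induction of \cite{Ru} stops at once. Our substitute is Proposition \ref{dich}. The last projective degrees of the second fundamental form of $Y_x$ are polynomial in $n$, and the Hodge Index Theorem then leaves two possibilities. In the first, $Y_x$ is fibred in complete intersections of quadrics, and in Section \ref{class} we recover the Pl\"ucker coordinates of $X$. The closest results to this step are the recognition theorems of Mok \cite{Mok} and Hwang--Li \cite{HL}, which cover Grassmannians of lines and their hyperplane sections. In the second, $Y_x$ has Picard number one, and in Section \ref{oadp} we study its tangential projection in the manner of Ein and Shepherd-Barron \cite{ESB}.

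\section{Definitions and preliminary results}
The ground field is $\C$. We write $\p(U)$ for the space of lines in $U$, and use one letter for a point and a vector representing it. A manifold is a smooth irreducible projective variety. For $M\subset\p(U)$, the hyperplane class is $H$, and $\T_zM\subset U$ is the affine cone over the embedded tangent space at $z$. A Fano manifold is \emph{prime} if $H$ generates its Picard group.

\begin{Definition}
The \emph{entry locus} of a general $p\in SX$ is the closure of the set of points of $X$ lying on secant lines through $p$. It has pure dimension $\delta$. If it is a quadric, $X$ is a \emph{$QEL$-variety}. A smooth $LQEL$-variety is an \emph{$LQEL$-manifold}.
\end{Definition}

The lines through a general point $z$ of a manifold $M$ are free, and their Hilbert scheme is a smooth subscheme of $\p(T_zM)$, see \cite[Proposition 2.2]{Ru}.

\begin{Proposition}[{\cite[Theorems 2.1 and 2.3]{Ru}}]\label{basic}
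Let $X$ be an $LQEL$-manifold of type $2$ and let $x,z\in X$ be general.
\begin{enumerate}
\item The conics through $x$ and $z$ sweep out a smooth quadric surface $Q_{x,z}$. A general one has ample normal bundle and anticanonical degree $n+2$.
\item A general point of $\p(T_xX)$ lies on a line $\p(T_xQ_{x,z})$. This line is the component through that point of the fibre of the map defined by the second fundamental form. It meets $Y_x$ in exactly two points.
\end{enumerate}
\end{Proposition}

The following known results will be used as well.

\begin{Theorem}\label{known}
\begin{enumerate}
\item[a)] {\rm\cite[Theorem 2.2]{IR1}} A linearly normal $LQEL$-manifold of type $2$ is a Segre variety $\p^a\times\p^b$ or a prime Fano manifold.
\item[b)] {\rm\cite{Sa}} A manifold of dimension $n$ swept out by linear spaces of dimension at least $n/2$ is a projective bundle, a quadric or a Grassmannian of lines.
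\item[c)] {\rm\cite{IR3}} A manifold which is scheme-theoretically cut out by quadrics, and whose dimension exceeds twice its codimension in its span, is a complete intersection.
\item[d)] {\rm\cite{Wi}, \cite[Theorem 2.5]{Hw}, \cite[Theorem 3.14]{HK}} If $\dim M\geq6$ and $-K_M\equiv iH$ for an integer $i>\frac23\dim M$, then $M$ is prime and conic-connected, and the lines through a general point span the tangent space.
\item[e)] {\rm\cite{ESB}} A birational morphism of manifolds with irreducible exceptional divisor is the blow-up of the centre near its general point. A Cremona transformation of $\p^k$ of type $(2,2)$ with smooth irreducible base scheme has $k\leq26$.
\item[f)] {\rm\cite[IV.4.16, IV.3.13.3]{Ko}} A proper family of lines has a rational quotient, whose general fibres are complete and are classes for connection by chains. In a variety connected by such chains, the lines of the family generate the classes of curves over $\mathbb Q$.
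\item[g)] {\rm\cite[\S12.2]{Ful}} If $W$ is a component of codimension $k$ of an intersection of members of base point free systems $A_1,\dots,A_k$, then $A_1\cdots A_k-[W]$ is the class of an effective cycle.
\end{enumerate}
\end{Theorem}

We shall twice flip the lines through a point; compare \cite{FH}. Suppose that the lines through a general $z\in M$ are parametrized by $Z\subset\p(T_zM)$, of pure codimension $c\geq2$. Their strict transforms in $\Bl_zM$ form a $\p^1$-bundle over $Z$, whose normal bundle is $\O(-1)^c$ on each fibre. Blow it up, and contract the exceptional divisor along its $\p^1$-fibration \cite{FN}. The result is a compact complex manifold $M^+$, isomorphic to $\Bl_zM$ in codimension one.

The exceptional divisor over $z$ becomes $E^+\simeq\Bl_Z\p(T_zM)$. Let $h$ be the hyperplane class on $E^+$ and $E_Z\subset E^+$ the exceptional divisor, which is the flipped locus. On $M^+$ put $L=H-E^+$ and $D=H-2E^+$. Both $H$ and $E^+$ have degree $-1$ on lines in the fibres of $E_Z\to Z$. Hence
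\begin{equation}\label{restr}
H_{|E^+}=E_Z,\qquad L_{|E^+}=h,\qquad D_{|E^+}=2h-E_Z .
\end{equation}

\section{Divisibility for singular varieties and examples}
As in \cite{La,Na2}, the divisibility comes from a Clifford module. We construct it from the motion of the span of the quadric, using only general points of $X$.

\begin{Theorem}\label{div}
Let $X\subset\p^N$ be an irreducible non-degenerate variety with arbitrary singularities and secant defect $\delta\geq1$. Suppose that two general points lie on a smooth quadric of dimension $\delta$ contained in $X$. Then $2^{[(\delta-1)/2]}$ divides $n-\delta$.
\end{Theorem}
\begin{proof}
Put $e=n-\delta$ and assume $e>0$. Choose an irreducible family of such quadrics joining two general points. A member through two general points is a component of the entry locus of a general point of their secant line. So there are finitely many such members, and the family has dimension $2e$. The spans of its members fill $SX$, which has dimension $\delta+1+2e$.

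Let $Q=\{q=0\}\subset\p(V)$ be a general member, and let $A$ be the tangent space to the family at $Q$. Differentiating the span gives linear maps $\theta_v:A\to\C^{N+1}/V$, depending linearly on $v\in V$. By generic smoothness, for general $p\in V$ the image of $\theta_p$ is $A'=\T_pSX/V$, of dimension $2e$. For general $z\in Q$ the image of $\theta_z$ is $(\T_zX+V)/V$, of dimension at most $e$.

Fix $p$. Since $z$ lies on a secant line through $p$, Terracini's Lemma gives $\theta_z(A)\subset A'$. By linearity $\theta_v(A)\subset A'$ for all $v\in V$. Thus $\theta$ is a square matrix of linear forms of size $2e$, with non-zero determinant and with corank at least $e$ along $Q$. Its determinant is then a constant multiple of $q^e$, and $q^{e-1}$ divides its adjugate. So $\theta'=q\,\theta^{-1}$ is a matrix of linear forms.

The relations $\theta_v\theta'_v=\theta'_v\theta_v=q(v)$ make $A$ a module over the even Clifford algebra of $q$. As $\dim V=\delta+2$, its simple modules have dimension $2^{[(\delta+1)/2]}$, which therefore divides $2e$.
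\end{proof}

\begin{Example}\label{ex}
({\it All admissible pairs $(n,\delta)$ occur}) Let $\delta\geq 1$ and let $e$ be a multiple of $2^{[(\delta-1)/2]}$. Take a non-degenerate form $q$ on $V=\C^{\delta+2}$ and a graded Clifford module $A\oplus A'$ with $\dim A=2e$, given by maps $\theta,\theta'$ as above. Let $X\subset\p(V\oplus A)$ be the closure of
\[\{(v,a): v\neq0,\ q(v)=0,\ \theta_va=0\}.\]
It is irreducible of dimension $n=\delta+e$.

Let $p=(v,a)$ with $q(v)\neq0$. Every decomposition $v=v_1+v_2$ into isotropic vectors lifts uniquely to a decomposition of $p$ into vectors of $X$, by $a_i=\theta'_{v_i}\theta_va/q(v)$. Hence $SX=\p(V\oplus A)$ and the secant defect is $\delta$. The entry locus of $p$ is the graph of a linear map over $\{q=0\}$. So $X$ is a $QEL$-variety of type $\delta$ with smooth general entry locus.
\end{Example}

\section{Qualitative properties of manifolds generically cut out by quadrics}
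\begin{Definition}
Let $M\subset\p(U)$ be a manifold of dimension $m$ and codimension $c\geq2$. A symmetric bilinear map $B:U\times U\to N$ \emph{cuts out $M$ generically} if $B(z,z)=0$ on $M$ and $\ker B(z,\cdot)=\T_zM$ for general $z\in M$. We then put $N_z=B(z,U)$, a space of dimension $c$.
\end{Definition}

\begin{Lemma}\label{base}
In this situation, let $z\in M$ be general and let $Z\subset\p(T_zM)$ be the smooth scheme of lines through $z$. Then $Z$ is the base scheme of the second fundamental form. Away from $z$, the scheme $\p(\T_zM)\cap M$ is the cone over $Z$. A line through $z$ not contained in $M$ meets $M$ in at most one further point $z'$, and then $B(z,z')\neq0$.
\end{Lemma}
\begin{proof}
Differentiating $B(z,z)=0$ twice shows that $B$ maps $\T_zM\times\T_zM$ to $N_z$, and that this is the second fundamental form up to sign. The assertions are clear with $M$ replaced by the scheme $\{B(u,u)=0\}$. This scheme contains $M$ and agrees with it near $z$. So a family of lines through $z$ lies in one of them if and only if it lies in the other.
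\end{proof}

The next result will be applied twice, to $Y_x$ and to the variety of lines through a general point of $Y_x$.

\begin{Proposition}\label{dich}
Let $B$ cut out $M$ generically, with $m\geq200$ and $c\leq m+3$. Suppose that $\dim(N_z\cap N_{z'})\leq1+\kappa$ for general $z,z'\in M$, where $\kappa\in\{0,1\}$. Put
\[K=2^\kappa\sum_{l\leq c-m+1}\binom{c-1}{l}\leq \frac{m^4}{10}.\]
Then one of the following holds.
\begin{enumerate}
\item[(A)] $M$ has Picard number one and is connected by chains of lines. All components of $Z$ but one have dimension at most $\log_2(2K)$.
\item[(B)] $M$ has a rational fibration over a base of dimension $s\geq1$, whose general fibre $M_1$ misses the indeterminacy locus and is a smooth complete intersection of $q\geq0$ quadrics in its span $\p(U_1)$. Moreover $U_1\cap\T_zM=\T_zM_1$ for general $z\in M_1$, and
\[s+q\leq4\log_2m+1,\qquad \binom{m-2-q}{s-1}\leq K.\]
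\end{enumerate}
If $\kappa=0$ and $c=m+1$, the projection of $M$ from $\p(\T_zM)$ has degree at most one.
\end{Proposition}
\begin{proof}
We may assume that $M$ is not linear. Put $t=m-1$. On $\Bl_Z\p^t$ let $h$ be the hyperplane class and $E_i$ the divisor over the component $Z_i$ of $Z$. The class $D=2h-\sum E_i$ is nef by Lemma \ref{base}. Set
\[d_j=h^{t-j}D^j,\qquad e_i(j)=E_ih^{t-j}D^{j-1},\qquad\text{so that}\quad d_j=2d_{j-1}-\sum_ie_i(j).\]
Here $e_i(j)=0$ for $j<\operatorname{codim}Z_i$, and $e_i(j)=\deg Z_i$ for $j=\operatorname{codim}Z_i$.

\smallskip
{\it Step 1: $d_{t-1},d_t\leq K$.} Let $P$ be the blow-up of $\p(U/z)$ along $\p(\T_zM/z)$. Let $L$ and $D$ be the pull-backs to $P$ of the hyperplane classes of $\p(U/z)$ and $\p(U/\T_zM)$. A monomial $L^aD^b$ of top degree equals $1$ if $b\leq c-1$, and $0$ otherwise. Projection from $z$ maps $M$ birationally onto a subvariety $M'\subset P$ of codimension $c-1$.

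The forms $\lambda(B(u,u))$, with $\lambda\in N_z^\perp$, give members of $|L+D|$ containing $M'$. Their differentials at a general $z'$ have rank $c-\dim(N_z\cap N_{z'})\geq c-1-\kappa$. The components of $B(z,u)\wedge B(u,u)$ give members of $|2L+D|$ containing $M'$, whose differentials at $z'$ have rank $c-1$. Thus $M'$ is a component of an intersection of $c-1-\kappa$ divisors of the first kind and $\kappa$ of the second. By Theorem \ref{known} g),
\[L^jD^{m-j}M'\leq2^\kappa(L+D)^{c-1}L^jD^{m-j}=2^\kappa\sum_{l\leq c-1-m+j}\binom{c-1}{l}.\]
The case $j=0$ is the last assertion of the Proposition. On a common resolution of $M'$ and $\Bl_zM$, the effective divisor $L-D$ contains the strict transform of $\p(T_zM)$. There $L$ and $D$ restrict to the earlier classes $h$ and $D$. Hence $d_t\leq LD^{m-1}M'\leq K$ and $d_{t-1}\leq L^2D^{m-2}M'\leq K$.

\smallskip
{\it Step 2: for all $i$ but at most one, $e_i(j)\leq2^{j-t}e_i(t)$ for every $j$.} Define $e_i^\epsilon(j)$ using the ample class $D_\epsilon=D+\epsilon h$ in place of $D$. For $j\geq\operatorname{codim}Z_i$ this sequence is positive, and it is log-concave by the Khovanskii--Teissier inequalities. The $E_i$ are disjoint. So by the Hodge Index Theorem at most one of the numbers
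\[E_i^2D_\epsilon^{t-2}=(2+\epsilon)e^\epsilon_i(t-1)-e_i^\epsilon(t)\]
is positive. For the other indices the last ratio of consecutive terms is at least $2$, hence so are the earlier ones. Now let $\epsilon\to0$ along a sequence with a fixed exceptional index.

Let $V=Z_1$ be the exceptional component, if there is one, and let $\gamma$ be its codimension. Otherwise put $\gamma=t+1$. Let $e'(j)$ be the sum of the $e_i(j)$ over the other components. Step 1 gives $\sum e_i(t)\leq2K$, so $e'(j)\leq2^{j-t+1}K$. In particular the other components have dimension at most $\log_2(2K)$. Also
\begin{equation}\label{mass}
d_{\gamma-1}\geq2^{\gamma-1}(1-t\,2^{1-t}K)\geq\tfrac{10}{11}\,2^{\gamma-1}.
\end{equation}
Since $d_t\leq K$, the component $V$ exists.

Take the component of the Hilbert scheme of lines of $M$ which contains $V$. Let $M_1$ be the fibre through $z$ of its rational quotient. It is smooth with trivial normal bundle, and $V\subset\p(T_zM_1)$. If $V$ spans $\p^t$, then $M_1=M$ and (A) follows from Theorem \ref{known} f). Assume from now on that the span of $V$ has codimension $s\geq1$, and write $\gamma=s+q$.

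\smallskip
{\it Step 3: $V$ is a complete intersection.} The class $h-E_1$ is effective, so $e_1(j)\leq d_{j-1}$ and $d_j\geq d_{j-1}-e'(j)$. Summing, $K\geq d_t\geq d_{\gamma-1}-4K$. With \eqref{mass} we get $2^\gamma\leq11K$, whence $\gamma\leq4\log_2m+1\leq m/6$.

The other components are disjoint from $V$, so they have dimension less than $\gamma$. A general linear section of $V$ of codimension $\gamma$ is therefore cut out by quadrics. Its dimension is $t-2\gamma>2q$, so it is a complete intersection of $q$ quadrics in its span, by Theorem \ref{known} c). Consequently the globally generated bundle $N^*_{V/\langle V\rangle}(2)$ has degree zero, and is trivial. So $V$ is a connected component of, and thus equal to, an intersection of $q$ quadrics in $\langle V\rangle$. The number $e_1(t)$ is the top Segre class of $N^*_{V/\p^t}(2)$, which gives
\[2^q\binom{m-2-q}{s-1}=e_1(t)\leq d_{t-1}\leq K.\]

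\smallskip
{\it Step 4: the fibre $M_1$.} By Theorem \ref{known} f) we have $-K_{M_1}\equiv(m+1-s-q)H$. Every family of lines of $M_1$ through $z$ then has the dimension of $V$, and would meet $V$. So $V$ is the only one. By Theorem \ref{known} d), $\p(T_zM_1)=\langle V\rangle$ and $M_1$ is conic-connected. Hence $\dim M_1=m-s$, and no hyperplane section of $M_1$ has a triple point at $z$. The codimension of $M_1$ in $\p(U_1)$ is thus the number of quadrics in its second fundamental form. These vanish on $V$, so that number is at most $q$.

The quadrics $B$ define $V$ in $\langle V\rangle$ near $V$. So $B(\T_zM_1,\T_zM_1)$ spans a space of dimension at least $q$, which lies in $B(z,U_1)$ by differentiation. It follows that the codimension is exactly $q$, and that $U_1\cap\T_zM=\T_zM_1$. Moreover, $q$ of our quadrics have independent differentials on $\p(U_1)$ at $z$. By the formula for $K_{M_1}$, the determinant of $N^*_{M_1/\p(U_1)}(2)$ is trivial. So these differentials are independent along all of $M_1$, which is the intersection of the $q$ quadrics.
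\end{proof}

\section{Classification results for manifolds of type two}\label{class}
\begin{Theorem}\label{main}
Let $X\subset\p^N$ be a linearly normal $LQEL$-manifold of type $\delta=2$ and dimension $n\geq1000$, and let $x\in X$ be general. Then one of the following holds:
\begin{enumerate}
\item[i)] $X$ is a Segre variety $\p^a\times\p^b$;
\item[ii)] $X$ is a smooth linear section of codimension two of $\G(1,\frac n2+2)$;
\item[iii)] $n\equiv2\pmod4$, both $X$ and $Y_x$ are prime Fano manifolds, $Y_x$ has index $\frac{n-2}{4}$, and the planes of $X$ through $x$ form a reducible family.
\end{enumerate}
\end{Theorem}

Isomorphic projections preserve the $LQEL$ property in both directions \cite[Proposition 1.3]{Ru}, so we obtain the following.

\begin{Corollary}
An $LQEL$-manifold of type $2$ and dimension $n\geq1000$, with $n-\delta$ not divisible by $4$, is one of the manifolds in {\rm i)} or {\rm ii)}, or an isomorphic projection of one of them.
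\end{Corollary}

By Theorem \ref{known} a) we may assume, for the rest of the paper, that $X$ is a prime Fano manifold. Then $n=2r+2$ with $r\geq499$, and $-K_X=(r+2)H$. Put $U=T_xX$, and let $B$ be the second fundamental form at $x$. The scheme $Y=Y_x\subset\p(U)=\p^{2r+1}$ is smooth of pure dimension $r$.

\begin{Lemma}\label{Y}
The variety $Y$ is irreducible, non-degenerate, linearly normal and generically cut out by $B$. For general $y,y'\in Y$ we have $N_y\cap N_{y'}=\C\,B(y,y')$. The tangential projection $Y\map\p^r$ from $y$ is birational.
\end{Lemma}
\begin{proof}
The map $u\mapsto B(u,u)$ contracts secant lines of $Y$. By Proposition \ref{basic}, a general $p\in\p(U)$ therefore lies on a unique secant line. Two components $Y',Y''$ would be disjoint, so $p$ would be collinear with $\deg Y'\cdot\deg Y''$ pairs in $Y'\times Y''$. They would be linear, and $X$ would be swept out by linear spaces of dimension $n/2$. This contradicts Theorem \ref{known} b), since $X$ is prime with $\delta=2$. Thus $Y$ is irreducible with one apparent double point. It is linearly normal by \cite[Proposition 1.3]{Ru}.

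Write $p=y+y'$. Terracini's Lemma gives $U=\T_yY\oplus\T_{y'}Y$. For $v,v'$ in the two summands,
\[B(p,v+v')=B(y',v)+B(y,v').\]
By Proposition \ref{basic} the kernel of $B(p,\cdot)$ has dimension one, so it is spanned by $y-y'$. Hence $B(y,\cdot)$ is injective on $\T_{y'}Y$, and $N_y\cap N_{y'}=\C\,B(y,y')$. The tangential projection is dominant by the decomposition of $U$, and has degree one by Proposition \ref{dich}; see also \cite{CMR}.
\end{proof}

Proposition \ref{dich} applies to $Y$ with $K=1+r+\binom r2$. In this section we show that case (B) leads to ii). Proposition \ref{prime} will show that case (A) leads to iii), completing the proof of Theorem \ref{main}.

\begin{Lemma}\label{fibred}
If $Y$ is in case {\rm(B)}, it is one of the following:
\begin{enumerate}
\item a rational normal scroll, that is, a transverse section of $\p^1\times\p^{r+1}$ by two hyperplanes;
\item a divisor of type $(0,2)$ or $(1,2)$ in $\p^1\times\p^r\subset\p^{2r+1}$.
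\end{enumerate}
\end{Lemma}
\begin{proof}
The inequalities in (B) give $s\leq3$. Let $Y_1\ni y$ and $Y_2\ni y'$ be general fibres, with spans $\p(U_1)$ and $\p(U_2)$. Only $q$ independent quadrics of $\p(U_1)$ contain $Y_1$, so $B(U_1,U_1)$ spans the $q$-dimensional space $B(y,U_1)\subset N_y$. This space does not contain $B(y,y')$, because $y'\notin U_1+\T_yY$. Lemma \ref{Y} now gives
\begin{equation}\label{disj}
\langle B(U_1,U_1)\rangle\cap\langle B(U_2,U_2)\rangle=0 .
\end{equation}
A point $u\in\p(U_1\cap U_2)$ would satisfy $B(u,u)=0$, and so lie in $Y_1\cap Y_2=\emptyset$. Hence $U_1\cap U_2=0$, and $q\leq s$.

Embed $Y$ in $X$ as a hyperplane section of the cone of lines through $x$. On such a line, the quotient of $T_X$ by its ample part is trivial. Its fibre at $x$ is a fibre of $N_Y(-1)$, where $N_Y=N_{Y/\p(U)}$. The ample part is tangent to the cone. So the bundle of the spaces $\T X$ along $Y$ has class $\O+\T Y+N_Y(-2)$ in $K$-theory, and
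\[c\bigl(N_{X/\p^N}(-1)_{|Y}\bigr)=c(N_Y(-1))\,/\,c(N_Y(-2)).\]
On $Y_1$ the class of $N_Y$ is $q\,\O(2)+(r+1+s-q)\,\O(1)-s\,\O$. Therefore
\[c\bigl(N_{X/\p^N}(-1)_{|Y_1}\bigr)=(1+h)^q(1-2h)^s(1-h)^{-A},\qquad A=r+1+2s-q.\]
Put $w=A-1-j$. The coefficient of $h^j$ in $(1-2h)^s(1-h)^{-A}$ is $\frac{(A+j-1-s)!}{j!\,(A-1)!}$ times
\[w(w-1)-2j\quad(s=2),\qquad\quad w\bigl((w-1)(w-2)-6j\bigr)\quad(s=3).\]
For $r-s-q\leq j\leq r-s$ we have $2s\leq w\leq3s$, and these numbers are negative. If $s\geq2$, the globally generated bundle $N_{X/\p^N}(-1)$ would thus have $c_{r-s}<0$ on $Y_1$. So $s=1$.

Since $Y$ is rational, the fibration is a morphism to $\p^1$. The direct image $\mathcal E$ of $\O_Y(1)$ has rank $r+q$ and $h^0(\mathcal E)=2r+2$, and $Y$ embeds in the associated projective bundle. If $q=0$ we get (1). If $q=1$, then $U=U_1\oplus U_2$, so $H^0(\mathcal E(-2))=0$ and $\mathcal E=\O(1)^{r+1}$. Thus $Y\subset\p^1\times\p^r$ has some type $(a,2)$. By \eqref{disj} we have $h^0(\O(2-a,0))\geq2$, so $a\leq1$.
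\end{proof}

Fix a trivialization of $\O_X(1)$ at $x$, so that sections have leading terms, which are forms on $U$. Restriction to the conics through $x$ shows two things. A section of $\O_X(k)$ vanishing to order greater than $2k$ at $x$ is zero. The ratio of two sections vanishing to order $2k$ is constant on a general $Q_{x,z}$, and equals the ratio of their leading terms on $T_xQ_{x,z}$.

\begin{Lemma}\label{lift}
If $Y$ is scheme-theoretically cut out by quadrics, every quadratic form $Q\neq0$ vanishing on $Y$ is the leading term of a section of $\O_X(1)$.
\end{Lemma}
\begin{proof}
Let $\sigma_0$ be a general section vanishing to order two at $x$, with leading term $Q_0$. The function $f=Q/Q_0$ is constant on secant lines of $Y$. Define a rational function $F$ on $X$ by letting $F(z)$ be the value of $f$ on $\p(T_xQ_{x,z})$. The rational section $F\sigma_0$ does not depend on $\sigma_0$. The sections $\sigma_0$ have no fixed divisor because $X$ is prime, and the forms $Q_0$ have none by Lemma \ref{Y}.

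Let $v$ be a general point of a given prime divisor of $\p(U)\subset\Bl_xX$. We claim that $F$ is regular at $v$, with value $f(v)$. The universal line over the Hilbert square of $Y$ maps birationally to $\p(U)$, hence isomorphically near $v$. Let $\ell$ be its fibre through $v$. Since $Y$ is cut out by quadrics, this map lifts near $\ell$ to $E^+=\Bl_Y\p(U)\subset X^+$. The normal bundle of $\ell$ in $E^+$ has degree zero and is generated by global sections at $v$, so it is trivial. By \eqref{restr},
\[H\cdot\ell=2,\qquad E^+\cdot\ell=1,\qquad N_{\ell/X^+}=\O(1)\oplus\O^{2r}.\]
A general deformation $\ell'$ of $\ell$ misses the flipped locus, so it is a conic through $x$ and a general point of $X$. On it $F$ has the constant value $f(\ell'\cap E^+)$. Choose a deformation $\ell_0$ through $v$ and not contained in $E^+$. It meets $E^+$ transversally at $v$ alone, so $f(\ell'\cap E^+)$ is holomorphic for $\ell'$ near $\ell_0$. The evaluation map of the family is a submersion, and the claim follows.

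Suppose that $F\sigma_0$ has a pole along a prime divisor $P$. Then so does $F$, and the claim gives $x\notin P$. As $P$ is ample, a general conic through $x$ meets it. The conic has ample normal bundle, so it meets $P$ outside the indeterminacy locus of $F$. This is impossible, since $F$ is constant and finite on the conic. So $F\sigma_0$ is regular, and its leading term is $fQ_0=Q$.
\end{proof}

\begin{Proposition}\label{recog}
If $Y$ is in case {\rm(B)}, then $X$ is a linear section of codimension two of $\G(1,r+3)$.
\end{Proposition}
\begin{proof}
Let $k=r+2$ in case (1) of Lemma \ref{fibred}, and $k=r+1$ in case (2). Then $U\subset\C^2\otimes\C^k$, and $Y\subset\p^1\times\p^{k-1}$ is cut out by quadrics. Let $x_1,x_2:U\to\C^k$ be the two components. Choose vector valued sections $t_1,t_2,\nu$ of $\O_X(1)$ with leading terms $x_1$, $x_2$ and $x_1\wedge x_2$, using Lemma \ref{lift} for $\nu$. We first arrange that $t_i\wedge\nu=0$.

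The section $t_i\wedge\nu$ of $\O_X(2)$ vanishes to order at least four at $x$. Let $g_i$ be its quartic term. By the remarks before Lemma \ref{lift}, $g_i/Q_0^2$ is constant on secant lines, so $g_i$ vanishes doubly along $Y$. By the same remarks, $g_i\in\C^k\wedge x_1\wedge x_2$ at a general point of $U$.

The locus $\{x_1\wedge x_2=0\}$ has codimension at least three in $U$, so its complement has $H^1(\O)=0$. On the complement $g_i$ is a section of $\O^k/\langle x_1,x_2\rangle$, and it lifts to $\O^k$. Hence $g_i=a_i\wedge x_1\wedge x_2$ for a vector $a_i$ of quadratic forms.

At a point $e\otimes\xi\in Y$ the differential of $x_1\wedge x_2$ has image $\xi\wedge\C^k$. The double vanishing of $g_i$ therefore forces $a_i\in\C\xi$ at this point. Thus ${a_i}_{|Y}=\tau\xi$ with $\tau\in H^0(\O_Y(2,1))$. By the Koszul resolution of $\O_Y$, the section $\tau$ extends to $\p^1\times\p^{k-1}$. So on $Y$ we have $a_i=l_1x_1+l_2x_2$ for linear forms $l_1,l_2$. Subtracting, we may assume that $a_i$ vanishes on $Y$. Now subtract from $t_i$ a section with leading term $a_i$. Then $t_i\wedge\nu$ vanishes to order five, hence is zero.

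It follows that $t_1\wedge t_2=u\nu$ for a rational section $u$ of $\O_X(1)$. Since $X$ is prime, $\nu$ has no fixed divisor, so $u$ is regular. Comparing leading terms gives $u(x)\neq0$. The sections $(u,t_1,t_2,\nu)$ are the Pl\"ucker coordinates of a rational map
\[\phi:X\map G=\G(1,k+1),\]
which is an immersion at $x$. By Lemma \ref{lift}, $h^0(\O_X(1))=1+n+h^0(\mathcal I_Y(2))$.

Suppose that we are in case (2). Then $\dim G=n$, and $h^0(\O_X(1))-h^0(\O_G(1))$ is $2$ or $3$. So $\phi$ is the projection from a line or a plane. If the centre met $X$, the projection of the tangent space at a common point would be a linear space in $G$ of dimension at least $n-3>k$, which is impossible. So $\phi$ is a finite morphism, and its ramification divisor has class $H$.

By Hurwitz's formula, every component of the preimage of a general line has degree two. The lines through a general point of $G$ form an irreducible family, so the resulting pairing of the fibre does not depend on the line. It defines a birational involution of $X$ over $G$. The quotient splits over a general line, so it is unramified in codimension one, and has degree one over $G$. Thus $\phi$ is a double cover with $\phi_*\O_X=\O\oplus\O(-1)$. Then $h^0(\O_X(1))-h^0(\O_G(1))=1$, a contradiction.

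In case (1) the components of $x_1\wedge x_2$ form a basis of $H^0(\mathcal I_Y(2))$. So $\phi$ is the embedding by $|H|$. Its image has codimension two in $G$ and spans the base locus of a pencil of hyperplanes. If all skew forms of this pencil had rank two, their common zeros on $G$ would form two Schubert varieties, each with a smaller span. So some form has rank at least four. The corresponding hyperplane section of $G$ is singular in codimension at least seven. By Grothendieck's theorems its class group is generated by $H$. Its hyperplane sections are therefore integral, and $X$ is one of them.
\end{proof}

\section{One apparent double point and Picard number one}\label{oadp}
It remains to treat case (A). The planes of $X$ through $x$ correspond to the lines of $Y$, so the following statement gives iii) of Theorem \ref{main}.

\begin{Proposition}\label{prime}
If $Y$ is in case {\rm(A)}, then $Y$ is a prime Fano manifold of index $r/2$, and its Hilbert scheme of lines is reducible.
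\end{Proposition}
\begin{proof}
Being rational, of Picard number one and covered by lines, $Y$ is a prime Fano manifold. Let $i$ be its index. The lines through a general $y$ form $Z\subset\p^{r-1}$, of pure dimension $m=i-2$ and codimension $c=r+1-i$. We have $c\geq2$, as $Y$ is neither a linear space nor a quadric.

\smallskip
{\it Step 1: the tangential projection.} By Lemma \ref{base}, the base scheme of the tangent hyperplane sections on $\Bl_yY$ is the strict transform of the cone of lines. So $L$ and $D$ are base point free on $Y^+$. By the same Lemma, $L$ contracts only the fibres of $E_Z\to Z$. Hence $L+D$ is ample, and $D$ defines a birational morphism $\pi:Y^+\to\p^r$.

Since $Y^+$ has Picard number two, $\pi$ has a single exceptional divisor $\Theta$. Let $b$ be the codimension of $\pi(\Theta)$. By Theorem \ref{known} e),
\[-iH+(r-1)E^+=K_{Y^+}=-(r+1)D+(b-1)\Theta .\]
Here $E^+\neq\Theta$ because $i\neq r+1$. Both $D,E^+$ and $D,\Theta$ are bases of $\Pic(Y^+)$. So $E^+=dD-\Theta$ with $d=\deg\pi(E^+)$, and comparing coefficients gives
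\begin{equation}\label{num}
L=(d+1)D-\Theta,\qquad c=(b-1)d,\qquad r+3=(b-1)(2d+1).
\end{equation}
In particular $c\geq (r+3)/3$, $c\leq m+3$ and $m\geq r/2-2$. By (A), $Z$ is irreducible. Moreover $i=r/2$ exactly when $b=2$.

The divisor $E_Z=2h-D$ is non-negative on contracted curves of $E^+$. By the negativity lemma, it is not contracted by the birational morphism $E^+\to\pi(E^+)$.

We now assume that $b\geq3$, or that $b=2$ and the lines of $Y$ form an irreducible family. We shall reach a contradiction.

\smallskip
{\it Step 2: Proposition \ref{dich} applies to $Z$.} The second fundamental form of $Y$ cuts out $Z$, by Lemma \ref{base}. Let $N_z$ refer to this form. Then $\p(N_z)$ is the image under $\pi$ of the fibre of $E_Z$ over $z$. We show that $\dim(N_z\cap N_{z'})\leq2$ for general $z,z'\in Z$.

Let $b\geq3$. A general fibre $\p^{b-1}$ of $\Theta$ meets $E^+$ in a hyperplane. These hyperplanes sweep out a contracted divisor of $E^+$, which is different from $E_Z$. Their lines have degree two on $E_Z$, so this divisor lies in the strict transform of $SZ$. Since secant lines are contracted, the two coincide.

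So a general secant line $\langle z,z'\rangle$ lies over a general point $w\in\pi(\Theta)$. If $w'\in\p(N_z\cap N_{z'})$ is near $w$, the fibre of $E^+$ over $w'$ is a linear space containing points over $z$ and $z'$. It then contains the secant line, so $w'=w$. Hence $\dim(N_z\cap N_{z'})=1$.

Let $b=2$, so that $r=2d-2$, $c=d$ and $m=d-3$. Let $Y_3$ be the preimage of a general $\p^3\subset\p^r$. By Bertini's Theorem and Mori's classification \cite{Mo}, $Y_3$ is the blow-up of $\p^3$ along a smooth curve, say of degree $a$. On the surface $E^+\cap Y_3$ we have
\[D^2=d,\qquad E_Z=(2d+1)D-2\Theta,\qquad 0<e:=D\cdot E_Z=d(2d+1)-2a.\]
The Hodge Index Theorem gives $E_Z^2\leq e^2/d<(2d+1)e$, that is, $\Theta\cdot E_Z>0$. So some exceptional fibre $C$ of $Y_3$ meets $E_Z$.

As $\p^3$ varies, these fibres form a family of dimension at least $r-3$. Those contained in $E^+$ form a smaller family. Indeed, secant and tangent lines of $Z$ depend on at most $2m=r-4$ parameters, and $E_Z$ is not covered by fibres. So we may assume $C\not\subset E^+$. Then $C$ meets $E^+$ transversally at one point, which lies on the base locus $E_Z$ of $|H|$. As $H\cdot C=2$, the curve $C$ is the transform of a line $\ell'\subset Y$ meeting a line $\ell\ni y$. The differential of $\pi$ has corank one along $C$. Thus
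\begin{equation}\label{chain}
\dim(\T_yY+\T_{y'}Y)\geq2r+1\qquad\text{for general }y'\in\ell'.
\end{equation}

The family of pointed free lines is smooth over $Y$, with irreducible general fibre, and the family of all lines is irreducible. So the triples $(\ell,y_1,\ell')$ with $\ell$ free and $y_1\in\ell\cap\ell'$ form an irreducible family. By semicontinuity, \eqref{chain} holds for general points $y,y'$ of two general lines $\ell,\ell'$ through a general point $y_1$.

Let $z,z'$ be the directions of these lines at $y_1$, and form $N_z,N_{z'}$ at that point. On $\ell$ the bundle $\T Y$ is a sum of copies of $\O$ and $\O(-1)$, so the tangent space varies linearly. Therefore the image of $\T_yY$ modulo $\T_{y_1}Y$ lies in $N_z$, and likewise for $y'$. Now \eqref{chain} gives $\dim(N_z+N_{z'})\geq r$, that is, $\dim(N_z\cap N_{z'})\leq2c-r=2$.

\smallskip
{\it Step 3: $Z$ is in case {\rm(A)}.} Otherwise let $Z_1$ be a general fibre as in (B). The inequalities there give $s\leq5$ and $s+q\leq r/12$. Let $\mathbf s_j$ be the $j$-th Segre class of the globally generated bundle $N_Z^*(2)$, and put $u_j=\mathbf s_jh^{m-s-j}Z_1\geq0$. As in Lemma \ref{fibred}, $2^{-q}u_j$ is the coefficient of $h^j$ in $(1-2h)^s(1-h)^{-(c-q+s)}$. This coefficient has the form
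\[\binom{c-q-1+j}{j}\frac{R(j)}{(c-q)(c-q+1)\cdots(c-q+s-1)},\]
where $R$ is a non-zero integral polynomial of degree at most $s$. Choose $j$ with $m-2s\leq j\leq m-s$ and $R(j)\neq0$. Both $j$ and $c-q-1$ are at least $r/4$, so $u_j\geq2^{r/2}r^{-s-1}$.

On the other hand, $Z_1$ is a component of a section of $Z$ by $s$ hyperplanes containing its span. Use Theorem \ref{known} g), then the nefness of $2h-E_Z$ and of $L-E^+$, and finally the effectivity of $(d+1)D-L$. We get
\[u_j\leq (E_Zh^{m-j}D^{c-1+j})_{E^+}\leq2L^{m-j+2}D^{c-1+j}\leq2(d+1)^{2s+2}\leq r^{2s+2}.\]
So $2^{r/2}\leq r^{18}$, which is false for $r\geq499$.

\smallskip
{\it Step 4: $\ch_2(Y)$ is numerically proportional to $H^2$.} Let $\mathcal F$ be the unique covering component of the Hilbert scheme of lines of $Y$. For general $y$, the lines of $Z$ are pencils in $\mathcal F$, and they sweep out planes of $Y$. These planes are homologous over $\mathbb Q$, by Step 3. So some class $\alpha=\ch_2(Y)-\lambda H^2$ vanishes on them.

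Consider the rational quotient of $\mathcal F$ by the closure of this family of pencils. By Step 3 it is constant on the lines through a general point. It thus induces a rational map on $Y$ which is constant on general lines, and this map is constant because $Y$ has Picard number one. By Theorem \ref{known} f), the pencils generate the classes of curves of $\mathcal F$. So $\alpha$ vanishes on every surface swept out by a curve of $\mathcal F$.

Such ruled surfaces generate all $2$-cycles of $Y$ over $\mathbb Q$. Indeed, the generic point of a surface can be joined to a fixed point by a chain of lines of $\mathcal F$, after a finite extension of its function field. Two rational sections of a $\p^1$-bundle differ by the pull-back of a divisor, so each link changes the cycle by ruled surfaces. Hence $\alpha\equiv0$.

\smallskip
{\it Step 5: the contradiction.} The open set $Y^+\setminus E^+$ is an open subset of $Y$, and $h,D$ generate $\Pic(E^+)$. Correspondences preserve numerical triviality. So Step 4 and the localization sequence give rational numbers $p_j$ with
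\[2\ch_2(Y^+)\equiv p_2L^2+p_1LD+p_0D^2.\]
We evaluate this on three planes of $E^+$: a plane in a fibre of $E_Z$, a general plane, and the strict transform of a general plane through a line of $Z$. On them $(L,D)$ has degrees $(0,1)$, $(1,2)$ and $(1,1)$. We find
\begin{equation}\label{planes}
p_0=c+2,\qquad p_2+2p_1+4p_0=r+1,\qquad p_2+p_1+p_0\in\mathbb Z.
\end{equation}
In particular $p_2$ is an integer congruent to $r+1$ modulo $2$.

Suppose $b\geq3$. A plane in a general fibre of $\Theta$ gives $p_2=b+1$, whence $p_1=-c-6$. A general plane of $\p^r$ misses $\pi(\Theta)$, and gives $p_2(d+1)^2+p_1(d+1)+p_0=r+1$. By \eqref{num} this reduces to $2d(d-1)=0$, so $d=1$. The second fundamental form of $Y$ then defines a Cremona transformation of $\p^{r-1}$ with base scheme $Z$, whose inverse has degree $d+1=2$. This contradicts Theorem \ref{known} e).

Suppose $b=2$. By \eqref{planes} there is an integer $k$ with $p_2=1-2k$, $p_1=k-d-5$ and $p_0=d+2$. On the blow-up $Y_3$, the class $2\ch_2(Y^+)$ restricts to $(r+1-2a)D^2+\Theta^2$. Comparing the two expressions, we have on $Y_3$
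\[k\,L(2L-D)\equiv(d-3)LD-\beta D^2,\qquad\beta=d^2+3d-2-2a.\]
Put $\mu=LD(2L-D)=d^2+3+\beta$. It is positive because $2L-D=L+E^+$. Intersecting with $\Theta$ and with $D$ gives
\[k(2L^2\Theta-a)=(d-3)a,\qquad k\mu=(d-3)(d+1)-\beta.\]
Here $LD^2=d+1$ and $L^2D=(d+1)^2-a$. The inequality $L^3\cdot LD^2\leq(L^2D)^2$ yields $2L^2\Theta-a\geq a\mu/(d+1)$. The first equation therefore gives $k\geq1$ and $k\mu\leq(d-3)(d+1)$. The second then gives $\beta\geq0$. But now $k\mu\geq d^2+3>(d-3)(d+1)$, a contradiction.
\end{proof}

\end{document}
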